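\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=32mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\jj}{\mathfrak j}
\newcommand{\cc}{\mathfrak c}
\newcommand{\bd}{\partial\Delta}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Polarizations, stars and balls]
{A short proof that polarizations of Artin monomial ideals define balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{polarization, Artin monomial ideal, star, constructible complex, ball}
\subjclass[2020]{Primary: 13F55; Secondary: 05E40, 05E45}

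\begin{abstract}
We give a short proof of the theorem of G.~Fl{\o}ystad, I.~Gabrielsen and
A.~Mafi that polarizations of Artin monomial ideals define constructible
triangulated balls.

The complex of a polarization is Cohen--Macaulay and has full dimension on a
join of boundaries of simplices. Unless it is a simplex, it is the union of two
smaller stars. These meet in a complex of the same kind, on a join with one
more factor, and so a single induction proves the theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A.~Almousa, G.~Fl{\o}ystad and H.~Lohne conjectured that, complete
intersections aside, every polarization of an Artin monomial ideal is the
Stanley--Reisner (SR) ideal of a triangulated ball
\cite[Conjecture 3.2]{AFL}. Fl{\o}ystad, Gabrielsen and Mafi \cite{FGM} proved
this by studying the free resolution of the Alexander dual ideal. We derive
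their theorem from one geometric observation:

\medskip
\begin{center}
\fbox{\parbox{12cm}{A full-dimensional Cohen--Macaulay complex on a join of
boundaries of simplices is either a simplex or the union of two smaller
\emph{stars}. The two stars meet in a complex \emph{of the same kind}, one
dimension lower.}}
\end{center}
\medskip

We first fix the terms and state the theorem, and then compare with earlier
arguments.

\medskip
\noindent\textbf{Polarization.}
Let $k$ be a field, and write $k[V]$ for the polynomial ring on a finite set
$V$. A proper monomial ideal $\jj\subset k[x_1,\dots,x_n]$ is \emph{Artin} if it
contains a power of each variable. A surjection $p\colon V\to\{x_1,\dots,x_n\}$
extends to a ring map $p\colon k[V]\to k[x_1,\dots,x_n]$.

\begin{definition}\label{def:pol}
A squarefree monomial ideal $J\subset k[V]$ is a \emph{polarization} of the
Artin ideal $\jj$ if $p(J)=\jj$, and $\ker p$ is generated by $|V|-n$ variable
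differences which form a regular sequence on $k[V]/J$. It is \emph{proper} if
each element of $V$ divides some minimal generator of $J$.
\end{definition}

If we add a new variable $w$ to a fiber of $p$, the \emph{extension} of $J$ to
$k[V\cup\{w\}]$ is again a polarization. Indeed, for $v\in V$ in that fiber,
$w-v$ is monic in $w$ and so is a non-zero divisor on $(k[V]/J)[w]$.

In \cite[Definitions 1.1, 1.2]{FGM} a proper polarization is reached by
splitting one variable at a time. The difference of the two new variables must
be a non-zero divisor, and both must occur in minimal generators. A general
polarization is an extension of such an ideal. All of these satisfy
Definition~\ref{def:pol}. The proper ones are proper in our sense, since each
$x_i$ occurs in a minimal generator of $\jj$, and minimal generators lift to
minimal generators at each splitting.

\medskip
\noindent\textbf{The ambient sphere.}
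Let a finite set $A$ be partitioned into non-empty \emph{color classes}
$A_1,\dots,A_n$. The subsets of $A$ which contain no color class form the
simplicial sphere
\[ \bd(A_\bullet)=\bd(A_1)*\cdots*\bd(A_n), \]
the join of the boundaries of the simplices on the $A_i$. \emph{Its facets are
the sets which omit exactly one element of each color class}, and so its
dimension is $|A|-n-1$. A class with one element contributes the trivial factor
$\{\emptyset\}$. A sub-complex is \emph{full-dimensional} if it has the same
dimension as the sphere.

Put $\alpha_i=|A_i|$ and let $p$ send the elements of $A_i$ to $x_i$. Then $p$
maps the SR-ideal of $\bd(A_\bullet)$ onto
\[ \cc=(x_1^{\alpha_1},\dots,x_n^{\alpha_n}). \]
The statement to be proved is the main theorem of \cite{FGM}.

\medskip
\noindent\textbf{Theorem \ref{thm:main}.}
\emph{Suppose the Artin monomial ideal $\jj$ strictly contains $\cc$. Then each
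polarization $J\subset k[A]$ of $\jj$ is the SR-ideal of a full-dimensional
simplicial ball on $\bd(A_\bullet)$. Each proper polarization of $\jj$ has an
extension isomorphic to such a $J$.}

\medskip
The $x_i^{\alpha_i}$ are not assumed to be minimal generators of $\jj$. We also
recover the sharper result \cite[Theorem 4.3]{FGM}:

\medskip
\noindent\textbf{Theorem \ref{thm:ball}.}
\emph{If $X\subsetneq\bd(A_\bullet)$ is full-dimensional and Cohen--Macaulay,
then $X$ is a constructible piecewise linear ball.}

\begin{example}
Take the polarization $J=(x_0x_1,\,x_0y_0y_1,\,y_0y_1y_2)$ of $(x^2,xy^2,y^3)$,
as in \cite[Example 3.7]{FGM}. The sphere is a bipyramid with apexes $x_0$ and
$x_1$, and the complex of $J$ has all its triangles except $x_0y_0y_1$. Three of
the five triangles form the star of the vertex $y_0$. The other two form the
star of the opposite edge $y_1y_2$. The stars meet in the path
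$y_1,x_1,y_2,x_0$, whose SR-ideal is
\[ (x_0x_1,\;x_0y_1,\;y_1y_2,\;y_0). \]
This is a polarization of $(x^2,xy,y^2,z)$, for the \emph{three} color classes
$\{x_0,x_1\}$, $\{y_1,y_2\}$ and $\{y_0\}$.
\end{example}

\noindent\textbf{Earlier work.}
The subject begins with the spheres of T.~Bier, see \cite{BPSZ}. S.~Murai
\cite{Mur} obtained balls from standard polarizations, and A.~D'Al\`i,
Fl{\o}ystad and A.~Nematbakhsh \cite{DFN} obtained them from letterplace ideals.
The article \cite{AFL} placed the complex of an arbitrary polarization on
$\bd(A_\bullet)$, and treated $(x_1,x_2,x_3)^m$ and $(x_1,\dots,x_n)^2$ by
shellings. Shellings need not exist in general, as \cite{FGM} deduces from an
example of H.~T.~Hall.

The proof in \cite[Section 4]{FGM} uses the Eagon--Reiner theorem to pass to an
ideal $b_1I_1+\dots+b_mI_m$ with linear resolution. Multigraded resolutions are
truncated to show that its partial sums have linear resolutions. One induction
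shows the same for all intersections of the $I_j$. A second shows that
constructibility of these intersections implies that of the sum. A third, on
$n$, combines the two. The ball is then recognized by
\cite[Theorem 11.4]{Bj}.

Our decomposition is Alexander dual to their splitting off of $b_mI_m$. The
standard depth argument we apply to it also appears in \cite[Lemma 2.2]{FGM},
where it serves for Hall's example. The simplification has two sources. The
pieces are stars, and so they are Cohen--Macaulay with no further work. And by
letting the number of color classes \emph{grow}, we make their intersection an
instance of the theorem itself. Alexander duality, free resolutions and the
family of intersections of the $I_j$ then drop out, and one induction replaces
three. The last assertion of Theorem~\ref{thm:main}, which \cite{FGM} takes from
an inductive divisibility lemma in \cite{AFL}, follows here from purity.

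Cutting along a coordinate hyperplane and gluing balls is also a step in the
work of S.~Basu, A.~Gabrielov and N.~Vorobjov on semi-monotone sets \cite{BGV}.
When all $|A_i|=2$, our step divides a subset of a hypercube into two halves and
their overlap. That recursion is familiar from the lopsided, or ample, sets of
J.~Lawrence \cite{La}, see \cite{BCDK}. V.~Chepoi and M.~Maat \cite{CM} extend
the theory of these sets to arbitrary Cartesian products.

\medskip
Section~\ref{sec:pre} states the three textbook facts we use.
Section~\ref{sec:pol} places polarizations on the sphere, and
Section~\ref{sec:ball} proves the two theorems. Section~\ref{sec:further} asks
about other spheres.

\section{Preliminaries}\label{sec:pre}

Here we set up notation and quote what we need from \cite{BH} and \cite{RS}.

\subsection{Simplicial complexes and stars}
A simplicial complex $X$ on $V$ always contains $\emptyset$, but an element of
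$V$ need not be a vertex of $X$. The SR-ideal $I_X\subset k[V]$ is generated by
the monomials $m(R)=\prod_{v\in R}v$ with $R\notin X$. The ring $k[X]=k[V]/I_X$
has Krull dimension $\dim X+1$. Since $I_{Y\cup Z}=I_Y\cap I_Z$ and
$I_{Y\cap Z}=I_Y+I_Z$, any two complexes on $V$ give an exact sequence
\begin{equation}\label{eq:mv}
0\to k[Y\cup Z]\to k[Y]\oplus k[Z]\to k[Y\cap Z]\to 0 .
\end{equation}
The \emph{star} of a face $F$ of $X$ is
\[ \st_X(F)=\{G\mid G\cup F\in X\}. \]
Its facets are those facets of $X$ which contain $F$.

\subsection{Cohen--Macaulay complexes}
Depth is taken at the graded maximal ideal of $k[V]$. One always has
$\depth k[X]\le\dim k[X]$, and $X$ is \emph{Cohen--Macaulay} (CM) when equality
holds.

\begin{fact}\label{fact:star}
A CM complex is pure, and the star of each of its faces is CM of the same
dimension.
\end{fact}

Purity is \cite[Corollary 5.1.5]{BH}. Links in a CM complex are CM, for instance
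by Reisner's criterion \cite[Corollary 5.3.9]{BH}, and the ring of a star is a
polynomial ring over the ring of the link.

\begin{fact}[{Depth lemma, \cite[Proposition 1.2.9]{BH}}]\label{fact:depth}
For an exact sequence $0\to L\to M\to N\to0$ of finitely generated graded
$k[V]$-modules,
\[ \depth N\ge\min\{\depth L-1,\ \depth M\}. \]
\end{fact}

\subsection{Constructible complexes and balls}
\emph{Constructible} complexes are defined recursively. Simplices are
constructible. So is $Y\cup Z$, whenever $Y$, $Z$ and $Y\cap Z$ are
constructible of dimensions $d$, $d$ and $d-1$.

A \emph{PL $d$-ball} is a complex which is piecewise linearly homeomorphic to
the $d$-simplex. Its boundary is generated by the $(d-1)$-faces which lie on
exactly one facet.

\begin{fact}[{\cite[Corollary 3.16]{RS}}]\label{fact:glue}
If $Y$ and $Z$ are PL $d$-balls, and $Y\cap Z$ is a PL $(d-1)$-ball contained in
the boundary of each, then $Y\cup Z$ is a PL $d$-ball.
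\end{fact}

\section{Polarizations and their complexes}\label{sec:pol}

The definition of a polarization enters only through the next statement. Both
parts are known \cite[Remark 2.5, Section 3.1]{AFL}, and both follow quickly
from a dimension count.

\begin{proposition}\label{pro:pol}
Let $J=I_X\subset k[V]$ be a polarization of an Artin monomial ideal
$\jj\supseteq\cc$, and let $V_i\subseteq V$ be the fiber over $x_i$.
\begin{itemize}
\item[a.] $X$ is a full-dimensional CM sub-complex of $\bd(V_\bullet)$.
\item[b.] If $J$ is proper, then $|V_i|\le\alpha_i$ for all $i$.
\end{itemize}
\end{proposition}

\begin{proof}
a. Dividing $k[X]$ by a regular sequence of $|V|-n$ linear forms gives a
non-zero Artin ring. So $k[X]$ has both depth and dimension equal to $|V|-n$.
The monomial $x_i^{\alpha_i}\in p(J)$ is divisible by the image of a squarefree
generator of $J$. This generator is $m(R_i)$ for some $R_i\subseteq V_i$ with
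$|R_i|\le\alpha_i$. Hence no face of $X$ contains $V_i$, and
$X\subseteq\bd(V_\bullet)$.

b. By purity each facet of $X$ omits exactly $n$ elements of $V$. It omits at
least one from each of the disjoint non-faces $R_1,\dots,R_n$. An element
outside $\bigcup_i R_i$ therefore lies on every facet, and so in no minimal
non-face. When $J$ is proper there is no such element, and $V_i=R_i$.
\end{proof}

\section{From stars to triangulated balls}\label{sec:ball}

We state the geometric theorem, deduce the theorem on polarizations from it, and
then carry out the induction.

\subsection{The main result}

\begin{theorem}\label{thm:ball}
If $X\subsetneq\bd(A_\bullet)$ is full-dimensional and CM, then $X$ is a
constructible PL ball.
\end{theorem}

\begin{theorem}[Fl{\o}ystad, Gabrielsen, Mafi]\label{thm:main}
Suppose the Artin monomial ideal $\jj$ strictly contains
$\cc=(x_1^{\alpha_1},\dots,x_n^{\alpha_n})$, and let the fibers $A_i$ of
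$p\colon A\to\{x_1,\dots,x_n\}$ have $\alpha_i$ elements. Then each polarization
$J\subset k[A]$ of $\jj$ is the SR-ideal of a full-dimensional simplicial ball
on $\bd(A_\bullet)$. Each proper polarization of $\jj$ has an extension
isomorphic to such a $J$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pro:pol}a, the complex $X$ of $J$ is a full-dimensional CM
sub-complex of $\bd(A_\bullet)$. It is not the whole sphere, because
$p(J)=\jj\ne\cc$. By Theorem~\ref{thm:ball} it is a ball.

For a proper polarization in $k[V]$, Proposition~\ref{pro:pol}b lets us identify
each $V_i$ with a subset of $A_i$. Its extension to $k[A]$ is then a
polarization of $\jj$.
\end{proof}

\subsection{Splitting a color class}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
We use induction on the number of faces of $X$, for all partitions of $A$ at
once. Write $\Sigma=\bd(A_\bullet)$ and $d=\dim\Sigma$. Since $X\neq\Sigma$ we
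have $d\ge0$. If $X$ is a simplex we are done.

Otherwise some vertex $a$ lies on some, but not all, facets of $X$. Say
$a\in A_1$, and put $B=A_1\setminus\{a\}$. This set is non-empty, as $A_1$ is
not a face.

\medskip
\noindent\textbf{The two stars.}
Since $X$ is pure, each of its facets is a facet of $\Sigma$, and so omits
exactly one element of $A_1$. It therefore contains exactly one of the sets
$\{a\}$ and $B$. By the choice of $a$ both cases occur. Thus
\[ X=Y\cup Z,\qquad Y=\st_X(\{a\}),\qquad Z=\st_X(B), \]
with $Y$ and $Z$ strictly smaller than $X$. They are CM of dimension $d$ by
Fact~\ref{fact:star}. By induction they are constructible PL $d$-balls.

\medskip
\noindent\textbf{Their intersection.}
Let $W=Y\cap Z$. Since $\{a\}\cup B\notin X$, we have $\{a\}\notin Z$ and
$B\notin Y$. So $W$ lies on the sphere of the refined partition,
\[ \Sigma'=\bd(\{a\})*\bd(B)*\bd(A_2)*\cdots*\bd(A_n), \]
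which has dimension $d-1$. Hence $\dim k[W]\le d$. The rings $k[X]$, $k[Y]$ and
$k[Z]$ have depth $d+1$, so \eqref{eq:mv} and Fact~\ref{fact:depth} give
$\depth k[W]\ge d$. Thus $W$ is a full-dimensional CM sub-complex of $\Sigma'$.

\medskip
\noindent\textbf{Gluing.}
A facet $G$ of $\Sigma'$ omits $a$ and one element from each of
$B,A_2,\dots,A_n$. So it lies on exactly two facets of $\Sigma$, namely
$G\cup\{a\}$ and $G\cup B$. By the definition of the stars,
\begin{equation}\label{eq:both}
G\in W\quad\Longleftrightarrow\quad G\cup\{a\}\in X\ \text{ and }\ G\cup B\in X .
\end{equation}
Choose a facet $F$ of $\Sigma$ which is not in $X$. Delete $a$ from $F$ if
$a\in F$, and otherwise delete any element of $B$. The result is a facet of
$\Sigma'$, and by \eqref{eq:both} it is not in $W$. So $W\ne\Sigma'$, and by
induction $W$ is a constructible PL $(d-1)$-ball. In particular $X$ is
constructible.

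Finally, a facet $G$ of $W$ lies on just one facet of $Y$, namely $G\cup\{a\}$,
and on just one facet of $Z$, namely $G\cup B$. So $W$ is contained in the
boundaries of both $Y$ and $Z$. By Fact~\ref{fact:glue}, $X$ is a PL $d$-ball.
\end{proof}

\begin{remark}
As noted in \cite{AFL,FGM}, every $X$ in Theorem~\ref{thm:ball} comes from a
polarization. The ideal $\jj=p(I_X)$ contains $\cc$. So $|A|-n$ variable
differences generating $\ker p$ form a system of parameters of the CM ring
$k[X]$, and hence a regular sequence. Also $\jj\neq\cc$, since a face $F$ of
$\bd(A_\bullet)$ outside $X$ gives $p(m(F))\in\jj\setminus\cc$.
\end{remark}

\section{A further problem}\label{sec:further}

Some hypothesis on the ambient sphere is needed in Theorem~\ref{thm:ball}.
E.~Miller and V.~Reiner \cite{MR} point out a four-dimensional CM complex in
$\mathbb R^4$ which is not a ball. What we used about joins of boundaries of
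simplices is that they split into two stars along an equator in the same class.

\begin{problem}
Find other classes of simplicial spheres on which every full-dimensional CM
proper sub-complex is a constructible ball.
\end{problem}

\end{document}
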